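# Reconfiguring Any Connected Swarm of Labeled Robots Within a Constant Factor of the Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A swarm of $n$ labeled robots on the grid has to reach a target configuration by parallel, collision-free steps while staying connected. Let $d$ be the largest distance between a robot and its target. Fekete, Kramer, Rieck, Scheffer, and Schmidt proved that $O(d)$ steps suffice if both configurations have scale at least $c^*$, where $c^*\le 720$. They conjectured that $c^*=2$, and asked whether stretch $O(\sqrt n)$ is always achievable.

We remove the assumption on scale by (1) determining the minimum makespan of *every* instance up to a constant factor, and computing such a schedule in polynomial time. It follows that (2) $c^*=2$, even if only one of the two configurations is scaled, and that (3) the worst-case makespan is $\Theta(d+\sqrt{nd})$ for all $n$ and $d$.

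## 1 Introduction

A schedule that moves a swarm to its target lasts at least as long as the longest distance $d$ that one robot has to cover. The ratio of its duration, or *makespan*, to $d$ is its *stretch*. Demaine et al. [4] showed that labeled grid robots can be reconfigured with constant stretch.

This changes when the swarm has to remain connected. Fekete et al. [7] showed that a line of $n$ robots may need stretch $\Omega(\sqrt n)$. Their main theorem recovers constant stretch when both configurations consist of aligned $c\times c$ squares with $c\ge c^*$; their proof gives $c^*\le720$. Three questions remain, the first two of which they pose explicitly.

1. Does scale 2 suffice for constant stretch?
2. Can stretch $O(\sqrt n)$ always be achieved?
3. Can the minimum makespan of arbitrary instances be approximated within a constant?

### 1.1 Our contributions

All three answers are positive. Let OPT be the minimum makespan. Section 1.3 defines a parameter $\lambda\ge d$ that measures how much reordering is required in the thin, isolated parts of the swarm.

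**Theorem 1.** *Every pair of labeled connected configurations satisfies $\mathrm{OPT}=\Theta(\lambda)$. A stable schedule of makespan $O(\mathrm{OPT})$ can be computed in time polynomial in $n$ and $d$.*

A factor below $3/2$ is NP-hard to achieve [7], so this is best possible up to the constant.

**Corollary 2.** *If the start or the target configuration has scale at least 2, then $\mathrm{OPT}=O(d)$. It suffices that, in one of them, every robot has a horizontal and a vertical neighbor.*

**Corollary 3.** *The maximum of OPT over all instances with $n$ robots and diameter $d$ is $\Theta(d+\sqrt{nd})$. In particular, the worst-case stretch is $\Theta(\sqrt n)$.*

### 1.2 Related work

Constant stretch without connectivity is due to Demaine et al. [4]; see also Yu [9]. The connected problem was introduced for unlabeled scaled swarms by Fekete et al. [6]. The closest work is the labeled version [7]. From [4, 6, 7] we take the use of tiles, of a support structure that secures connectivity, of pushes along paths, and of flows between tiles. Our lower bound develops the observation in [7] that few robots can leave a line and that each of them enables few swaps per step.

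Akitaya et al. [1] build a support structure from arbitrary input in the more restrictive model of sliding squares. Their makespan is linear in the perimeter of the bounding box, which is optimal in the worst case.

The support structure of [6, 7] surrounds every tile and therefore needs many surplus robots. An arbitrary swarm may have none over long distances. We create a surplus wherever the swarm branches or comes close to itself, and sort the remaining paths in place.

### 1.3 Preliminaries

We use the model of [7]. A *configuration* places the robots on distinct *cells* of $\mathbb Z^2$, with distances measured in $L_1$. In a *step*, every robot stays or moves to an adjacent cell. No two robots may end in the same cell or exchange cells.

A schedule is *stable* if the occupied cells are connected after every step. All our schedules are stable, and every schedule can be reversed. The start and target are $C_s$ and $C_t$, and $d\ge1$ is their *diameter*. A configuration has *scale* at least 2 if it is a union of squares of a $c\times c$ grid for some $c\ge2$.

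The *excess* of a set $S$ of robots is $|S|$ minus the number of columns it occupies. The set is *$T$-isolated* if it lies in a *slab*, an interval of columns, in which every robot at distance at most $T$ from $S$ belongs to $S$.

A horizontal *$T$-strand* is a set that is $T$-isolated and has excess at most $T$ in $C_s$. An *inversion* of the strand is a pair of its robots whose $x$-coordinates are in strictly opposite order in $C_s$ and $C_t$. Vertical strands are defined symmetrically. We set

$$\lambda=\min\{T\in\mathbb N:\ T\ge d\text{ and no $T$-strand has more than }T^2\text{ inversions}\}.$$

We use the following results. The routings, separators and colorings can be computed in polynomial time.

- Any permutation can be realized by $O(N)$ rounds of disjoint swaps on a connected $N$-vertex graph, and by $O(a+b)$ rounds on an $a\times b$ grid [2].
- A permutation $\pi$ has at most $\sum_i|\pi(i)-i|$ inversions [5].
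- Deleting $O(N/\sqrt k)$ suitable vertices of an $N$-vertex planar graph leaves components of size at most $k$ [8].
- The edges of a bipartite multigraph of maximum degree $\Delta$ split into $\Delta$ matchings (Kőnig's theorem, see [3]).

## 2 Lower bound on the makespan

We first show that a thin isolated set stays thin.

**Lemma 4.** *Let $C$ and $C'$ be connected configurations in which the positions of each robot differ by at most $\tau\ge1$. If $S$ is $(2\tau+1)$-isolated with excess $e$ in $C$, then its excess and its number of components in $C'$ are $O(\tau+e)$.*

*Proof.* Let $[a,b]$ be the smallest slab containing $S$ in $C$. At most $4\tau+2+e$ robots of $S$ are within $2\tau$ columns of $a$ or $b$. Only these can have a neighbor outside $S$ in $C'$, so every component of $S$ in $C'$ contains one of them.

Hence the columns between $a+3\tau$ and $b-3\tau$ that $S$ misses in $C'$ form an interval. In $C$, the set $S$ occupies at most $2\tau$ columns of this interval. Thus the excess grows by at most $8\tau+2$. ∎

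A pair of robots is *disturbed* between two configurations unless its $x$-coordinates are in the same strict order in both.

**Lemma 5.** *Suppose that $S$ has initial excess $e$, and that its excess and its number of components are at most $E$ throughout a schedule of makespan $\tau\ge1$. Then at most $e^2/2+O(\tau E)$ pairs of $S$ are disturbed between the first and the last configuration.*

*Proof.* Choose one representative in each initial column. A disturbed pair starts at most $2\tau$ columns apart, so at most $e^2/2+(4\tau+1)e$ such pairs contain a non-representative.

At each time, order the representatives by their coordinates $x_1\le x_2\le\dots$, breaking ties against the initial order. Call an index $i$ *busy* if

1. $x_k-x_j\le(k-j)/2$ for some $j\le i<k$, or
2. $x_{i+1}=x_i+1$, and the robots of $S$ in these two columns are not just one adjacent pair.

At most $E$ differences $x_{i+1}-x_i$ vanish, and at least half of them vanish in each interval $[j,k]$ as in (1). A minimal cover by such intervals covers each difference at most twice, so (1) holds for at most $4E$ indices. In (2), one of the columns holds two robots, or a component ends between the columns. Altogether, at most $7E$ indices are busy at any time.

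Let $L_i$ be the set of the first $i$ representatives, and cut the time axis at the times when $i$ is not busy. A period without a busy time is a single step. It cannot change $L_i$, since two adjacent robots would have to exchange cells.

Any other period has $s$ steps and at least $s/2$ busy times, and (1) fails at its start. A robot that has joined $L_i$ by its end started at some $x_k\le x_i+2s$, so $k-i<4s$. Therefore the final set $L_i$ has at most $8b_i$ new members, where $b_i$ is the number of times $i$ is busy.

Summing over $i$, the total displacement of the ranks is at most $16\sum_ib_i=O(\tau E)$. By [5], this bounds the number of disturbed pairs of representatives. ∎

*Proof of the lower bound in Theorem 1.* Let $T=c\cdot\mathrm{OPT}$. By Lemmas 4 and 5, a $T$-strand has at most $T^2/2+O(T\cdot\mathrm{OPT})$ inversions. This is at most $T^2$ for a large constant $c$, so $\lambda\le c\cdot\mathrm{OPT}$. ∎

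*Proof of Corollaries 2 and 3 from Theorem 1.* The robots of an inversion start fewer than $2d$ columns apart. Hence a $T$-strand occupying $m$ columns has at most $T^2/2+4dT+2dm$ inversions.

If every robot of $C_s$ has a vertical neighbor, then $m\le T$. The same applies to vertical strands, so $\lambda\le12d$ under the hypothesis of Corollary 2. For $C_t$, reverse the instance.

In general $m\le n$, which gives $\lambda=O(d+\sqrt{nd})$. This is tight for $d\ge n$. For $d<n$, take a line and reverse consecutive groups of $d+1$ robots. The line is a $T$-strand for every $T$ and has at least $nd/4$ inversions. ∎

## 3 Tools for local movement

Many of our operations are confined to a bounded region. If each operation conflicts with $O(1)$ others, we run them in $O(1)$ parallel classes, usually without saying so.

### 3.1 Elementary moves

A *push* shifts the robots of a simple path by one, into an empty cell at its end. It vacates one cell and fills another.

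A *diagonal move* displaces some robots by $\delta=(-1,1)$ and leaves the others in place. If the result is a connected configuration, this takes two steps. First the chosen robots move north while all others move east, and then the whole swarm moves west. The other diagonal directions are symmetric.

A *squeeze* runs through the columns $h$ from right to left. In each row, the robots to the right of $h$ form a contiguous block starting in column $h+1$. This block moves west if the cell in column $h$ is empty. The occupied set then consists of the image of the original set under $x\mapsto\min(x,h)$ and of blocks attached to that image, so it stays connected.

**Lemma 6 (building).** *Let $S$ be a connected set of occupied cells. Let $F\subseteq S$ and $F'\supseteq F$ be nonempty and connected, with $|F'|\le|S|$. At most $|F'\setminus F|$ pushes inside $S\cup F'$ make $F'$ occupied. They vacate only cells of $S\setminus F$ and keep the rest of $S$ connected to $F$.*

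*Proof.* Grow a connected occupied set $G$ from $F$ to $F'$, one cell at a time. If the next cell is empty, extend a spanning tree of $G$ to the remaining cells of $S$, and push from a leaf outside $G$ into that cell. ∎

**Lemma 7 (following).** *Let $F$ be a set of occupied cells, and suppose every robot is joined to $F$ by an occupied path of length at most $h$. Let $\varphi$ move each cell of $F$ by at most one, with $\varphi(F)$ connected. Then one step makes $\varphi(F)$ occupied and joins every robot to it by an occupied path of length at most $h+1$.*

*Proof.* The goal of a robot on $z\in F$ is $\varphi(z)$. The goal of any other robot is its parent in a shortest-path forest rooted at $F$. The set of goals is connected.

Select one robot for each goal. The selected moves form disjoint paths and cycles, and we execute the paths that end in an empty cell. Now every goal is occupied, and every robot is on or next to its goal. ∎

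### 3.2 Monotone paths

A *diagonal* is a line $x+y=\text{const}$. An *NE-path* takes only north and east steps, so it meets each diagonal at most once. Other monotone paths are treated by reflection.

Two NE-paths on the same diagonals enclose a *band*. The cells of a band on two or three consecutive diagonals form a *rail*. A rail is connected, and it is adjacent to every cell of the band on a neighboring diagonal. An occupied rail therefore keeps the end of a moving path attached.

**Lemma 8 (morphing).** *Let $P$ and $Q$ be NE-paths on the same diagonals whose $y$-coordinates differ by at most $k$. If the robots of $P$ are the only ones in their band, then $O(k)$ diagonal moves turn $P$ into $Q$ through NE-paths in the band. Every robot stays on its diagonal.*

*Proof.* Let $p$ and $q$ give the $y$-coordinates as functions of the diagonal. The functions $\min(p+t,\max(p,q))$ for $t=0,\dots,k$ describe NE-paths, and consecutive ones differ by a diagonal move. Do the same from $Q$ and reverse. ∎

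Corners allow us to sort a path without any additional robots.

**Lemma 9 (sorting).** *Let $P$ be an NE-path with $k\ge1$ steps in one direction and at least $k$ in the other. Suppose that its bounding box contains no other robots, and that the rest of the swarm relies only on its end cells. Divide $P$ into intervals of at most $w$ robots. A permutation within these intervals with $I$ inversions can be realized in $O(k+w+I/k)$ steps.*

*Proof.* Suppose that the path turns at the middle one of three consecutive cells $a,b,c$, and let $b'$ be the fourth cell of their square. A push along $b,a,b'$ exchanges the first two robots in the path order, and a diagonal move restores the shape. So any disjoint swaps on edges incident to corners take $O(1)$ steps together.

We first schedule the swaps using $k$ tokens. Put $\theta=\lceil w+I/k\rceil$. Greedily combine consecutive intervals into *zones* with at least $\theta$ inversions, adding any remainder to the last zone. A zone with $I'$ inversions gets $\max(1,\lfloor I'/\theta\rfloor)$ tokens. This uses at most $k$ tokens, and the others stay idle.

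In each zone, run insertion sort. It moves $O(\theta)$ robots to the left, one after another, each by at most $w$ swaps. In every round in which a token is idle, the next of these robots starts, and the token jumps to it and accompanies it. A later robot starts later and further right, so overlapping swaps keep their sequential order. Until the last start, every round starts a robot or uses all tokens of the zone. Hence there are $O(\theta)$ rounds, and in each round $O(1)$ tokens pass any given position.

It remains to provide a corner at every token. Say that there are $k$ north steps and $\ell$ edges, and let $L=\lfloor\ell/2\rfloor\ge k$. Edge $q$ belongs to *slot* $\min(\lceil q/2\rceil,L)$. Let $f(j)$ count the tokens in slots up to $j$, and put

$$g(j)=\max\Big(\min_{0\le i\le j}\big(f(i)+j-i\big),\ k-L+j\Big).$$

Then $g(0)=0$ and $g(L)=k$. The increments of $g$ are 0 or 1, and they are 1 at slots with tokens. Let edge $2j$ point north if $g$ increases at $j$, and let all other edges point east. Every token is now on an edge incident to a corner.

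Between rounds, $f$ and hence $g$ change by $O(1)$. By Lemma 8, each round takes $O(1)$ steps, and the first and last changes of shape take $O(k)$. ∎

### 3.3 Reconfiguring tiles

Let $M$ be a power of 3 that exceeds a sufficiently large constant $M_0$. The *tile* $v\in\mathbb Z^2$ is the $M\times M$ square centered at $Mv$. Distances between tiles are measured in tile units. The *skeleton* of a connected grid graph $Z$ on tiles consists of the centers of its vertices and the straight segments for its edges.

A configuration is a *layout* with graph $Z$ if the skeleton is occupied, all robots lie in tiles of $Z$, and the robots in each tile are connected. Robots off the skeleton are *spare*.

We can *ship* $q$ spare robots along a path of $Z$ by $q$ pushes, provided that the last tile has room. This shifts the robots on the way by $q$ positions.

**Lemma 10 (boxes).** *Let $W$ be a rectangle of $O(1)$ tiles, and let the part $F$ of a skeleton inside $W$ be connected. Consider two connected placements in $W$ of the same $|F|+\Omega(M)$ robots, both covering $F$. One can be turned into the other in $O(M)$ steps inside $W$. The robots stay connected and keep covering the cells of $F$ on the boundary of $W$.*

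*Proof.* **Many robots.** Suppose that there are at least $cM$ spare robots, for a large constant $c$. By Lemma 6, occupy a frame of thickness 2 along the boundary of $W$. From now on we keep the frame instead of $F$.

Fill the rightmost interior column, and squeeze everything except the right side of the frame. All interior rows become nonempty and left-justified, and their lengths change by $O(M)$ in total. Two left-justified shapes whose row lengths differ by $O(M)$ in total are $O(M)$ steps apart, by Lemma 6. Hence so are any two connected shapes whose row counts, or column counts, differ by $O(M)$ in total.

Now arrange each row as a cyclic interval that begins in the column where the previous one ends. This shape is connected, and its column counts are equal up to a total error of $O(M)$. We can therefore reach the shape in which the interior is filled row by row from the lower left.

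In a full $2\times3$ rectangle, rotating both $2\times2$ squares clockwise and then the outer cycle counterclockwise swaps two neighbors. Thus all permutations of it take $O(1)$ steps, as in [4]. By [2], we can permute the full bottom rectangle in $O(M)$ steps, and likewise the union of the frame and the partial row. The latter set has $O(M)$ cells and shares at least $M$ of them with the former. So $O(1)$ alternations realize any permutation.

**Few robots.** Otherwise, divide the tiles into subtiles of side $M/q$, where $q$ is a large constant power of 3. Gather all spare robots in one subtile by Lemma 6. The first case applies to this subtile together with any neighbor along $F$. Hence the stock can travel along $F$ and exchange arbitrary robots on the way. It is larger than the part of $F$ in any subtile, so $O(1)$ tours realize any permutation. ∎

### 3.4 Exchange between depots

A *depot* is a vertex with $\Omega(M)$ spare robots. The hidden constant will decrease a bounded number of times. A layout is *supplied* if

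- every vertex that is not a depot has degree 2 and no spare robots, and
- every maximal path of such vertices, called a *corridor*, is monotone together with its two end edges.

We assume here that the total number of spare robots is a sufficiently large multiple of $M$. Phase 2 of the algorithm ensures this.

For any constant $\kappa$, the depots can then be partitioned into connected *groups* of bounded size with at least $\kappa M$ spare robots each. To do so, cut a spanning tree into subtrees with a large constant number of depots, or take a single group if there are few depots.

A group can lend a *kit*, meaning a prescribed constant multiple of $M$ robots, to any of its depots. No lender gives up more than half of its spare robots. A depot without room for a kit does not need one, and we then omit the shipment.

**Lemma 11 (transfers).** *Suppose that each depot of a supplied layout is to send $O(1)$ prescribed sets of its robots to vertices at distance $O(1)$. Suppose also that, in any order, no tile overflows and every depot keeps $\Omega(M)$ spare robots. This can be done in $O(M)$ steps without changing the graph. If all recipients are depots, then all other robots end in their original tiles and the corridors are unchanged. Otherwise, corridors are at most shifted.*

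*Proof.* Consider a set $Y$ sent from $u$ to $v$, and a rectangle $W$ of $O(1)$ tiles containing both. We run transfers together only if their rectangles and groups are disjoint. Let $\kappa M$ exceed the size of the full grid skeleton on $W$ by $M$.

If $|Y|<\kappa M$, then $u$ borrows from its group until it has $2\kappa M$ spare robots. We use the nearest lenders first, so there is room on the way. The loan moves between adjacent depots by Lemma 10 and through corridors by shipping. Lemma 10 lets us prescribe which robots a shipment feeds into a corridor, and in which order. So the loan can later be undone exactly. If $v$ was not a depot, we simply ship the loan back.

By Lemma 6, build the full grid skeleton on $W$ from the spare robots of $u$. The same construction applies to the desired outcome of the transfer, using $v$ instead of $u$ if $|Y|\ge\kappa M$. Lemma 10 connects the two resulting configurations. Reverse the second construction and return the loan. ∎

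Transferring or shipping a small fraction of the spare robots gives the following.

**Corollary 12.** *In $O(M)$ steps, we can turn into depots any vertices within distance $O(1)$ of depots, and any $O(1)$ vertices of each corridor.*

## 4 Schedules of asymptotically optimal makespan

### 4.1 Overview of the algorithm

Let $M$ be the least power of 3 with $M\ge\max(\lambda,M_0)$. We transform both $C_s$ and $C_t$ until they coincide, and then reverse the second schedule. Each phase takes $O(M)$ steps.

- **Phase 1 – Alignment:** Turn both configurations into layouts.
- **Phase 2 – Depot construction:** Make the layouts supplied.
- **Phase 3 – Closing gaps:** Create depots where the swarm comes close to itself.
- **Phase 4 – Common skeleton:** Give both layouts the same graph.
- **Phase 5 – Corridor sorting:** Make the orders in the corridors agree.
- **Phase 6 – Routing:** Deliver all robots.

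The case $n=O(M)$ can be solved directly. Lemma 6 turns both configurations into L-shaped paths with balanced arms. We translate one onto the other and apply Lemma 9. For $n\le2$, translations and rotations suffice. We may therefore assume that $n/M$ exceeds any constant we need.

### 4.2 Phase 1: Alignment

**Lemma 13.** *Every connected configuration can be turned into a layout in $O(M)$ steps, such that every path of degree-2 vertices with fewer than $M$ spare robots each is monotone together with its end edges.*

*Proof.* We maintain a connected grid graph $G$ of occupied cells, initially a spanning tree, and move it by Lemma 7. Cells of $G$ that meet are merged.

**Eliminating a row.** Suppose that all horizontal edges lie in *admissible* rows, and that the vertical edges form complete *connectors* between consecutive admissible rows. Initially all rows are admissible. We eliminate a row whose two neighboring admissible rows are kept.

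Consider a maximal horizontal run of $G$ in this row. Label its cells that carry connectors by ↓, ↑ or ↕. If there are none, the run is all of $G$ and we translate it. From left to right, pair each unpaired ↓ or ↑ with the next label if that label is the opposite one. The labels divide the run into segments, which slide to a neighboring admissible row as follows.

- The segment between a ↓ in column $x$ and its paired ↑ in column $x'$ slides down. In each unit of time, its cells in columns $x,\dots,x'-1$ move by $(1,-1)$. This consumes the left connector and extends the right one. The opposite pair is symmetric.
- The unlabeled cells of any other segment move vertically, toward the side of its right label. If that label is ↕ or missing, they move toward a side of its left label.

By the greedy pairing, every labeled end of a segment has a connector on the required side. That connector is either fixed, or is being consumed or extended at the same speed. So $G$ stays connected.

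We perform the downward slides first. Adding $(0,1)$ to the displacements $(0,0)$, $(0,-1)$ and $(1,-1)$ makes each of length at most one, and a translation cancels the addition. Upward slides are symmetric. Finally, we retract the connectors of unpaired labels ↓ and ↑, which are now dead ends.

**Reaching the coarse grid.** For $i=0,1,\dots$, eliminate all rows $y$ for which $y\bmod 3M$ is an odd multiple of $2^i$. This takes $\sum_iO(2^i)=O(M)$ steps. Do the same with the columns, which creates horizontal edges only in rows that already had some. Now $G$ is a union of edges of the grid of spacing $3M$.

A *U-turn* is a maximal straight run of degree-2 cells whose ends turn to the same side. Slide the interior of every horizontal U-turn by $M$ along its two legs, leaving the legs in place. Then treat the vertical ones. This destroys all U-turns and creates no corner of degree 2. Consequently, every unbranched path is monotone. Let $Z$ be the graph whose skeleton is $G$.

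**Collecting the other robots.** By Lemma 7, the other occupied cells form a forest of depth $O(M)$ rooted in $G$. The part $G_v$ rooted in tile $v$ lies within some constant $L_\infty$-distance $c$ of $v$.

First consider each $v$ for which $|G_v|$ exceeds a large multiple of $M$. Add to $Z$ the full grid on the tiles within $L_\infty$-distance $3c$ of $v$. Growing outward from $v$, occupy its skeleton and the boundary rings of these tiles. Each missing cell is filled by a push from a deepest cell of $G_v$ that is not part of a skeleton or ring built so far.

Next, call a cell *settled* if it is connected to the skeleton within its own tile. While $G_v$ has an unsettled cell, push from a deepest one to an empty cell of tile $v$ next to its settled part. There is room for this. Indeed, all robots in a tile with a ring are settled, so no $G_u$ within distance $2c$ was large, and tile $v$ holds $O(M)$ robots.

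In both stages, every cell not yet built in or settled keeps all its ancestors, so the schedule is stable. Tiles with rings have more than $M$ spare robots, so the new edges do not affect the claim. ∎

### 4.3 Phase 2: Depot construction

**Lemma 14.** *The layout of Lemma 13 can be made supplied in $O(M)$ steps.*

*Proof.* Every tile that is more than half full ships $M$ robots to each neighbor in $Z$ with fewer than $M$ spare robots. Afterwards, the neighbors of any vertex with few spare robots have room.

Replace $Z$ by a spanning tree. Both ends of a dropped edge gain $(M-1)/2$ spare robots. Dissolve each leaf with fewer than $M/10$ spare robots into its neighbor. Now all leaves have at least $M/10$.

Root the tree at a leaf and split it into vertex-disjoint paths descending to leaves. Every branch vertex has a child at which such a path starts. Ship $\lceil M/30\rceil$ robots from the leaf of that path to the child, and then on to the branch vertex.

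The vertices with fewer than $M/30$ spare robots now form paths to which Lemma 13 applies. Cut each of them greedily into pieces with between $M/30$ and $M/15$ spare robots, and a remainder. Gather the spare robots of each piece at one vertex, and ship those of the remainder to the adjacent depot. ∎

Let $A_0$ and $B_0$ be the layouts obtained from $C_s$ and $C_t$. Fix an absolute constant $D$ such that $d$ and the two makespans so far sum to at most $(D-2)M$. The two tiles of any robot are then at distance at most $D$. Put $R=100D$.

All kit sizes used later depend only on $D$. We choose a constant $\Lambda$ much larger than all of them. This is not circular, because the next step does not increase $D$.

**Lemma 15.** *In $O(M)$ steps, we can reach supplied layouts $A$ and $B$ with at least $\Lambda(M-1)$ spare robots each, in which the tiles of each robot are still at distance at most $D$. Every corridor, with its robots, is a translate of a part of an old corridor.*

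*Proof.* Suppose that one layout has too few spare robots. Then all tiles of both layouts hold $O(M)$ robots. Since $n/M$ is large, we may assume that their union is more than $\Lambda+2D$ tiles wide. Let $i$ be the tile column $\Lambda+D$ to the left of the rightmost one in use.

Squeeze both layouts to the center line of column $i$. By Lemma 6, move the protruding robots into the tiles of that column, within their tile rows. On tiles, this applies the same 1-Lipschitz map $x\mapsto\min(x,i)$ to both layouts. Each graph loses at least $\Lambda$ edges.

A vertex with a depot among its preimages is a depot. So is a vertex with several corridor vertices as preimages, since it has at least $2M$ robots and at most three edges. All other vertices are translated corridor vertices. ∎

A vertex is *$\rho$-plain* if all vertices within distance $\rho$ of it lie on one corridor. The next lemma is the only place where $\lambda$ is used.

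**Lemma 16.** *Let $S$ be the set of robots on a horizontal path of $R$-plain vertices of $A$ or $B$, none of which is a corner. Then $O(M^2)$ pairs of $S$ are disturbed between $A_0$ and $B_0$.*

*Proof.* The map in Lemma 15 increases no distance. Hence $S$ is an $(R-2)M$-isolated row of robots in $A_0$ or $B_0$. By Lemma 4, it has excess $O(M)$ and $O(M)$ components throughout the schedules from $C_s$ to $A_0$ and from $C_t$ to $B_0$. By Lemma 5, these schedules disturb $O(M^2)$ pairs.

It remains to compare $C_s$ with $C_t$. Shorten the slab of $S$ by $DM$ on both sides. In $C_s$, the robots of $S$ in the shortened slab are $\lambda$-isolated. Cut this slab greedily into $O(1)$ slabs of excess at most $\lambda$, separated by single columns. Each of them holds a $\lambda$-strand, which has at most $\lambda^2$ inversions.

Any other disturbed pair shares a column in $C_s$ or $C_t$, or lies within $O(M)$ columns of a slab boundary. There are $O(M^2)$ such pairs because the excess is $O(M)$. ∎

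### 4.4 Phase 3: Closing gaps

If a corridor passes close to another part of the swarm, we move it until the two touch. This closes a cycle, and cutting the cycle releases robots.

**Lemma 17.** *Let $\rho$ be a constant. Let $N$ be a set of vertices of a supplied layout that are not $\rho$-plain, containing all depots. In $O(M)$ steps, we can reach a supplied layout with a depot within distance $O(1)$ of each member of $N$. The total number of spare robots does not decrease. All new depots and all changes to $Z$ lie within distance $O(1)$ of $N$ or of $O(1)$* extra vertices *on each component of $Z-N$. Every deleted vertex is within distance $O(1)$ of a depot.*

*Proof.* By Corollary 12, turn into depots all vertices within distance $2\rho$ of a tile with more than $M^2/20$ robots.

Consider a member of $N$ without a depot within distance $\rho$, say on an NE-corridor. Some vertex $v$ of this corridor within distance $\rho$ of it has a vertex of $Z$ at $v\pm j\delta$, with $1\le j\le\rho$. We *mark* $v$. It suffices to create a depot near each mark. We treat the four diagonal directions in turn and describe $+\delta$.

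**Rounds.** The *obstacle* of a vertex $v$ of an NE-corridor is the first vertex $v+g\delta$ of $Z$ with $g\ge1$. The *level* of $v$ is $2g$ if the corridor turns from north to east at $v$, and $2g-1$ otherwise. It is infinite if there is no obstacle.

We run rounds $\ell=1,\dots,2\rho$, with the invariant that corridors containing marks have no level below $\ell$. A mark is dropped once it is no longer a corridor vertex of level at most $2\rho$. This happens only near a depot.

Let $Y$ contain, for each mark, the nearest vertex of level $\ell$ on either side in its corridor, possibly the mark itself. At most two of these lie between consecutive marks. So there are $O(1)$ of them on each component of $Z-N$, and they are our extra vertices.

Let $L$ be a large constant. Choose a maximal set $Y'\subseteq Y$ whose members have distance at least $L$ from each other and from all depots. We will create a depot at each member of $Y'$. Then Corollary 12 turns all vertices within distance $L$ of $Y$ into depots. This restores the invariant, and no mark survives the last round.

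**Touching.** Let $\alpha$ be a corridor that meets $Y'$, and let $g=\lceil\ell/2\rceil$. Let $P$ be its path of robots between its first and last centers. On the same diagonals, let $Q$ be the translate of the corridor by $gM\delta-\delta$ if $\ell$ is odd, and by $gM\delta+(1,0)$ if $\ell$ is even.

The band of $P$ and $Q$ lies in the tiles $v+j\delta$ with $v\in\alpha$ and $0\le j\le g$. Other skeleton cells on this side are offset from $P$ by at least $gM\delta$. For even $\ell$, equality holds only at centers opposite north-to-east turns, and $Q$ avoids those. By Lemma 10, move the spare robots of each obstacle $v+g\delta$ into the quadrant northwest of its center. The band now contains no robots besides $P$.

Build rails at both ends of the band, using kits in the end depots, and morph $P$ into $Q$. Then $Q$ is adjacent to the center of the obstacle of every vertex of level $\ell$.

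**Cutting.** Consider the vertices $y\in Y'$ on the moved corridors one at a time. The contact of $y$ with its obstacle closes a cycle through one of the two edges at $y$, and we declare this edge cut. After all these choices the graph is still connected, so the following can be done for all $y$ in parallel.

Say that the cut edge leads southwest, and let $s$ be the diagonal of the center of $y$. Choose a constant $h$ that is large compared to $\rho^2$ and small compared to $L$. The robots of $Q$ on the diagonals $s-hM+1,\dots,s+1$ hang on the obstacle. By Lemma 6, they can occupy the rail on the diagonals $s-1,s,s+1$. Morph all remaining pieces of $Q$ back to $P$, and dismantle the rails at the ends of $\alpha$.

Using Lemma 6 and the released robots, build a link along the tiles $y,\ y+(0,1),\ y+\delta,\dots,\ y+g\delta$. Distribute the rest evenly among these tiles as spare robots. Also dissolve the last $h$ tiles of the loose end into the tile before them. All these tiles become depots with kits of their own. Each new vertex lies between $y$, or its neighbor, and the obstacle of that vertex, so no other level decreases.

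**Scheduling.** Join each corridor to the corridors containing its obstacles. The resulting graph is planar, because the diagonal segments to the obstacles cross nothing. Color it with six colors. Refine the colors into $O(1)$ classes such that each group serves at most one corridor per class.

We process the classes one after another, so the obstacles of moving corridors stand still. A group may be cut apart, and a waiting corridor may be subdivided by a link. In both cases the new depots provide the missing kits. ∎

We need depots at the same places in both layouts. Let $\alpha$ be a maximal path of $R$-plain vertices of $A$ or $B$, say an NE-path. A vertex of $\alpha$ is a *defect* unless the other layout has exactly one vertex on its diagonal within distance $2D$, and that vertex is not a depot. Away from the defects, the other layout follows $\alpha$ along a single NE-corridor.

**Lemma 18.** *Each such path $\alpha$ has $O(1)$ defects.*

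*Proof.* Let $\alpha$ have $\ell$ vertices. Let $U$ be the set of vertices of the other layout that lie on the diagonal of a vertex of $\alpha$, within distance $2D$ of it. All robots of $U$ come from the corridor of $\alpha$, so there are at most $(\ell+2D)M$ of them.

Edges leave $U$ only at its first and last diagonals, so each component of $U$ reaches one of these. Hence the pairs of consecutive diagonals not joined by an edge of $U$ form an interval. At most $2D$ diagonals inside this interval are empty, since every robot of $\alpha$ stays within distance $D$.

The skeleton thus uses at least $(\ell-2D-2)M$ of the robots, which leaves enough for only $O(1)$ depots. Every other vertex holds $M$ robots, so $|U|\le\ell+O(1)$. The claim follows. ∎

**Lemma 19.** *In $O(M)$ steps, we can reach two supplied layouts for which there is a set $X$ of tiles with the following properties.*

1. *$X$ contains all defects, and all vertices of $A$ and $B$ that are not $R$-plain.*
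2. *Both layouts have a depot within distance $O(1)$ of every tile of $X$.*
3. *All depots and all changes to the graphs lie within distance $O(1)$ of $X$.*

*Proof.* Let $X_0$ be the set of vertices of $A$ and $B$ that are not $R$-plain. Let $N_A$ be the set of vertices of $A$ within distance $D$ of $X_0$ that are not $3R$-plain. Apply Lemma 17 to $N_A$. By Corollary 12 and Lemma 18, turn the surviving members of $N_A$, and then the surviving defects of $A$, into depots.

Every member of $X_0$ now has a depot nearby. Indeed, suppose that it is a vertex of $B$, and take a vertex $v$ of $A$ within distance $D$. If $v\notin N_A$, then $v$ is $3R$-plain. A defect must then lie within distance $2R$ of $v$, since otherwise the given vertex would be $R$-plain.

Treat $B$ in the same way. Let $X$ consist of $X_0$, all defects, and the extra vertices of both applications of Lemma 17. Only property 2 remains to be ensured.

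In the first layout, turn all vertices within distance $R$ of $X_0$ into depots. A remaining corridor lies in one component of $A-N_A$. The original vertices of $B$ within distance $D$ of it lie in one component of $B-N_B$. So only $O(1)$ members of $X$ are within distance $D$ of this corridor, and Corollary 12 gives each a nearby depot. Every other member of $X$ is within distance $D$ of a depot or of a deleted vertex. The second layout is symmetric. ∎

### 4.5 Phase 4: Common skeleton

**Rich tiles.** Let $C$ bound the current distance between the two tiles of a robot. Every tile with a sufficiently large multiple of $M$ spare robots builds the full grid within distance $C+1$ and makes its vertices depots. It spends at most half of its spare robots on this.

Call a tile *rich* if, before this step, it held at least $C'M$ robots in one of the layouts. If $C'$ is large, both layouts had a builder within distance $C$ of it. So each rich tile belongs to both graphs, together with its four edges. All other tiles hold $O(M)$ robots.

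**Lanes.** Choose a constant $c$ that exceeds by $3D$ the distances in Lemma 19, including the changes just made. Let $\Gamma$ be the set of tiles within distance $c$ of $X$ or within distance $2D$ of the first graph. It contains both graphs, and each of its tiles is joined to each graph by a path of length $O(1)$ in $\Gamma$.

Consider a maximal path $\alpha$ of the first graph at distance more than $c+R$ from $X$, with at least two vertices. As it has no defects, the second graph follows it along a monotone path $\beta$ on the same diagonals. We call $\alpha$ and $\beta$ the two versions of a *lane*.

The *tube* of the lane consists of the tiles of $\Gamma$ on these diagonals within distance $4D$ of $\alpha$. Tubes are connected and pairwise disjoint, and they meet the rest of $\Gamma$ only at their ends. These ends, and all tiles of $\Gamma$ outside the tubes, are within distance $O(1)$ of $X$.

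The *middle* of a lane is obtained by removing a large constant number of vertices at both ends. We turn all vertices outside the middles into depots.

**Lemma 20.** *In $O(M)$ steps, both layouts can be given the same graph $K$ and the same depots. The corridors of $K$ are the middles of the lanes, each in one of its two versions.*

*Proof.* Contracting each tube of $\Gamma$ gives a planar multigraph $H$ of bounded degree. In each layout, every node of $H$ can be given its own *share* of $\Theta(M)$ spare robots in a nearby depot, using at most half of each depot.

**Blocks.** For any constant $q$, there is a constant $k$ with the following property. The graph $H$ can be partitioned into connected *blocks* of at most $k$ nodes, such that each edge between blocks owns $q$ nodes of its two blocks, and no node is owned twice.

To see this, start with singletons. If no such assignment exists, Hall's theorem gives a set $Y$ of edges between blocks whose incident blocks have a union $U$ with $|U|<q|Y|$. By [8], for large $k$ we can repartition $U$ while cutting at most $|U|/q<|Y|$ edges. This decreases the number of edges between blocks, so the process ends.

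**Connecting the blocks.** The *terminals* of a block are its tiles incident to edges between blocks, together with a *base*. The base is a tile that is not rich and lies outside the tubes or at the end of one. A block of rich tiles needs no base, as both graphs already agree on it.

In each layout, join every terminal to the graph by a short path in $\Gamma$, and add all edges between blocks. Unless there is only one block, every component of the graph inside a block now contains a terminal.

Every tile of a block is within distance $O(1)$, inside the block, of some component. Assign it to a nearest one. Adjacent tiles with different assignments give a short path between two components, and we add a spanning tree of such paths. All additions avoid the middles, since only one component is near a tile deep inside a tube.

We have added $O(1)$ edges per edge between blocks, with a constant independent of $q$ and $k$. Choose $q$ so that $q$ shares pay for these edges and for $M$ spare robots at each of their vertices. The shares reach the building sites by $O(1)$ transfers and shipments along lanes, and Lemma 6 builds the edges. If there is only one block, a kit pays instead.

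**Converting the blocks.** In each block, the two layouts now have connected skeletons containing the same terminals. Let $K$ use the smaller one. It remains to replace a skeleton $F$ by a skeleton $F'$ with $|F'|\le|F|$.

Form groups of blocks as we did with depots. Each group converts one block at a time and ships its kit to the base of that block. Outside the middles, $F$ and $F'$ have $O(M)$ cells. We proceed in three steps.

1. Use the kit to occupy the cells of $F'$ outside the middles, and rails at both ends of the band between the two versions of each middle.
2. Morph the middles by Lemma 8. Now $F'$ is occupied.
3. Apply Lemma 6 to the $O(M)$ robots outside $F'$ and outside the rich tiles. Since $|F'|\le|F|$, they suffice to restore the kit and to give $\Omega(M)$ spare robots to each vertex outside the middles that is not rich.

Each block stays connected and keeps its terminals, so conversions do not interfere. A fixed fraction of the total number of spare robots remains, so kits are still available. ∎

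### 4.6 Phase 5: Corridor sorting

**Lemma 21.** *In $O(M)$ steps, and after turning $O(1)$ vertices at both ends of each corridor into depots, the following holds. In the two layouts, each corridor contains two intervals of one sequence of robots, offset by $O(M)$. The robots that it contains in only one layout lie, in the other layout, in the new depots at one of its ends.*

*Proof.* Since Phase 2, the middle of a lane has been affected only by pushes running through it, by diagonal moves, and by transfers that restore it. So all its robots, except for $O(M)$ at each end, are still consecutive and in their old order. They have been shifted by $O(M)$.

We sort these robots in the layout whose version of the lane was kept in $K$, into their order in the other version. We omit another $O(M)$ robots at each end, so that all sorted robots belong to both versions. Two robots whose order differs are fewer than $w=2(D+2)M$ positions apart.

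It suffices to sort consecutive intervals of length $2w$, and then the intervals offset by $w$. To see this, replace the ranks by zeros and ones according to a threshold. The unsorted part has length at most $w$, does not grow, and lies in one interval of one of the two passes. Neither pass creates inversions.

Extend each maximal straight piece of the middle by $2w$ cells in both directions, within the middle. The extended piece contains the intervals that start on the straight piece. By Lemmas 15 and 16, these intervals have $O(M^2)$ inversions: only $O(M)$ of their robots were not on the straight piece after Phase 2, and each of those is in $O(M)$ inversions.

Every extended piece overlaps $O(1)$ others. Its bounding box stays within distance $4w$ of the lane, so by the choice of $R$ it avoids all other robots and the boxes of other lanes.

If the middle has a corner, each extended piece has $\Theta(M)$ steps in its less frequent direction. Lemma 9 then takes $O(M)$ steps. If the middle is straight, we first use an end depot to build a rail of width $\Theta(M)$ and morph the middle so that it ends with $\Theta(M)$ perpendicular steps. We undo this after sorting.

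Apart from the first and last $w$, the sorted robots are now consecutive in the other version as well. Finally, turn sufficiently many vertices at both ends into depots by shipping from the ends. Short corridors become depots entirely. ∎

### 4.7 Phase 6: Routing

**Lemma 22.** *The two layouts can now be made identical in $O(M)$ steps.*

*Proof.* A robot that lies in depots $u$ and $v$ in the two layouts gives a *request* from $u$ to $v$. These depots are at distance $O(1)$. For each corridor, $O(M)$ robots must enter at one end in a prescribed order, and equally many leave at the other. We combine the $i$th entering and the $i$th leaving robot into one request, from the depot of the former to the target depot of the latter.

**Rounds.** Let $N$ be a large constant power of 3. The requests form a bipartite multigraph whose degrees are the populations $p(u)$ and $p'(u)$ of the depots in the two layouts. Split its vertices into copies of degree $N$ and one smaller copy. Kőnig's theorem divides the requests into $N$ rounds in which each degree is shared equally, up to rounding.

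At all times, a depot contains its later departures and its earlier arrivals. These are at least $(N-1)\lfloor\min(p(u),p'(u))/N\rfloor$ robots. Its skeleton has fewer than $2M$ cells, so it keeps $\Omega(M)$ spare robots if $N$ is large. Between rounds, it holds at most $N\cdot M^2/N=M^2$ robots.

By Lemma 10 on adjacent new depots, permute the entering robots of each corridor in the first layout so that their order agrees with the rounds. Do the same with the leaving robots in the second layout. In each round, we serve these requests by a transfer to the end of the corridor, a shipment through it, and another transfer. All depots involved hold $O(M)$ robots.

**Requests with room on the way.** Fix a shortest path of tiles for each other request of the round. Call a tile *heavy* if it is more than half full at the start of the round. Heavy tiles are rich, so their neighbors are depots.

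If a path contains a tile that is not heavy, the first such tile is therefore a depot. We transfer the robot there at the beginning of the round, and on to its target at the end. Each tile stores $O(M^2/N)$ robots in this way, so there is room.

**Requests through heavy tiles.** In between, we serve the paths that consist of heavy tiles. It suffices to move the robot across the first edge of its path, and an auxiliary robot across each further edge. Then $O(1)$ exchanges between adjacent tiles, by Lemma 10, deliver the robot and return the auxiliary ones. Opposite crossings of a tile side are also exchanges.

We are left with at most $\gamma M^2$ crossings per side, all in one direction, where $\gamma=O(1/N)$. Each heavy tile holds between $M^2/3$ and $M^2$ robots before and after them.

By Lemma 10, fill in each heavy tile a centered cross with bars of width $M/9$. Distribute the other robots evenly over the vertical stacks above and below the horizontal bar. We require the same form afterwards, so each stack changes by $O(\gamma M)$. Spread the crossings evenly over the ends of the bars.

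Inside each cross, match arrivals and removals from stacks to departures and additions to stacks. Route the $i$th pair through row $i\bmod M/9$ of the horizontal bar. This row is reached vertically from the stacks and from the ends of the vertical bar. From the $j$th cell at an end of the horizontal bar, it is reached through the $j$th column of the vertical bar. Each cell is used $O(\gamma M)$ times.

These paths join into closed walks and into walks from shrinking to growing stacks. Close the latter by artificial arcs. Add loops until all in-degrees and out-degrees equal some $t=O(\gamma M)$. Kőnig's theorem splits the arcs into $t$ permutations.

Each permutation is one step, in which an artificial arc means that one stack is pushed outward and another is pulled inward. We omit swaps, which occur only inside tiles. The crosses stay occupied, so these steps are stable.

For large $N$ we have $t<M/2$, so no robot crosses two tile sides. By Lemma 10, we can place the prescribed robots beforehand on the cells whose occupants will cross.

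After $N$ rounds, the corridors agree and every depot holds the correct robots. A last application of Lemma 10 finishes the schedule. ∎

*Proof of the upper bound in Theorem 1.* The six phases take $O(M)=O(\lambda)$ steps, and each is computable in time polynomial in $n$ and $M$.

We need not compute $\lambda$. The construction is valid for every power of 3 with $M\ge\max(d,M_0)$, since Lemma 16 only bounds the duration of Phase 5. As $\lambda\le\max(n,d)$, we try all such $M$ up to $3\max(n,d,M_0)$ and output the shortest schedule. ∎

## 5 Conclusions and further considerations

Up to a constant factor, connectivity delays a labeled swarm only through inversions in its thin, isolated parts. This settles the conjecture $c^*=2$ and the worst-case stretch, and it yields a constant-factor approximation for all instances.

### 5.1 Achievable constants

Our constant is very large, and we have not tried to optimize it. The gap to the hardness threshold of $3/2$ remains open.

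### 5.2 Other models

Diagonal moves require the whole swarm to act in step, so the algorithm does not directly give a decentralized protocol. Phases 3 and 4 use planarity. We do not know whether a similar characterization holds in three dimensions.
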